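\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hp}{H^1_{0,\mathrm{per}}}
\newcommand{\Ag}[1]{\langle#1\rangle}

\begin{document}
\title[Sharp rates in perforated domains]{Sharp convergence rates of Dirichlet eigenvalues in periodically perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian in a bounded domain perforated with period $\e$ by holes of size $\e\eta$. For $d\ge3$, Shen and Zhuge bounded the error in the two-term expansion of the $k$th eigenvalue by $C_k\e\eta^{(d-2)/2}$. We show that the true order is $\e\eta^{d-2}$, and we determine the dependence on $k$. The results extend to dimension two, to Lipschitz domains, and to holes of arbitrary shape that may meet the boundary in any way. In $C^{1,1}$ domains we also obtain the sharp rate for eigenfunctions.
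\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations and main results}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain, let $T\subset\R^d$ be closed and $\Z^d$-periodic, and set $\Omega_\e=\Omega\setminus\e T$ for $0<\e\le1$. We consider the eigenvalue problem
\[
-\Delta\psi^k_\e=\lambda^k_\e\psi^k_\e\quad\text{in }\Omega_\e,\qquad \psi_\e^k\in H^1_0(\Omega_\e),\quad \|\psi^k_\e\|_{L^2}=1,
\]
with eigenvalues in nondecreasing order. This is the crushed ice problem of Rauch and Taylor \cite{RT}; see also \cite{CM}.

Let $Y=[0,1]^d$, and let $\Hp$ be the closure in $H^1(Y)$ of the smooth periodic functions supported off $T$. Denote by $\lb$ the first eigenvalue of $-\Delta$ on $\Hp$, and by $\phi\ge0$ a corresponding eigenfunction with $\|\phi\|_{L^2(Y)}=1$. Put $\phi_\e(x)=\phi(x/\e)$. Let $\Ab$ be the homogenized matrix, recalled in \eqref{Adef}, and let $(\mu^k,\rho^k)$ be the Dirichlet eigenpairs of $\cL=-\nabla\cdot(\Ab\nabla)$ in $\Omega$.

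For fixed smooth holes, Vanninathan \cite{V} proved that $\lambda^k_\e-\e^{-2}\lb\to\mu^k$, and Ole\u{\i}nik, Shamaev and Yosifian \cite{OSY} obtained the rate $O(\e)$. Shen and Zhuge \cite{SZ} treated cells containing finitely many separated $C^{1,1}$ holes of fixed shapes, scaled by a factor $\eta\in(0,1]$. We call these \emph{standard holes}; as is implicit in \cite{SZ}, their complement is assumed connected. For such holes $\lb\approx\eta^{d-2}$ if $d\ge3$, and $\lb\approx1/\log(2/\eta)$ if $d=2$. The main theorem of \cite{SZ} states that
\begin{equation}\label{SZ}
|\lambda_\e^k-\e^{-2}\lb-\mu^k|\le C_k\,\e\eta^{\frac{d-2}{2}},
\end{equation}
provided that $d\ge3$, $\Omega$ is $C^3$, and each hole either keeps away from $\partial\Omega$ or cuts it in a uniformly Lipschitz manner. To our knowledge this is the best estimate so far. For holes of at most critical size, operator estimates were proved by Khrabustovskyi and Post \cite{KP}; they give an error $O(\e)$ when $d=3$.

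Although \eqref{SZ} is described in \cite{SZ} as optimal, its exponent of $\eta$ can be doubled. The natural small parameter is $\lb$ itself. For $w\in\Hp$ and $\xi\in\cB=[-\pi,\pi]^d$, let
\[
q_\xi(w)=\int_Y\big(|\nabla w+i\xi w|^2-\lb|w|^2\big).
\]
Our only assumption on the holes is that $0<\lb\le\Lambda$ and
\begin{equation}\tag{\textbf{H}}\label{H}
\|w-\Ag{w,\phi}\phi\|_{L^2(Y)}^2+|\xi|^2\|w\|^2_{L^2(Y)}\le\Lambda\,q_\xi(w)\qquad\text{for all }w\in\Hp,\ \xi\in\cB .
\end{equation}
By Lemma \ref{lem.H}, this holds with $\Lambda=\Lambda(d)$ for \emph{every} $T$ with $\lb$ small, with some $\Lambda$ for every $T$ with connected complement, and uniformly in $\eta\in(0,1]$ for standard holes. Define
\[
\omega=\begin{cases}\lb,&2\le d\le5,\\ \lb\,\log^{1/2}(2+1/\lb),&d=6,\\ \lb^{\frac{d+2}{2d-4}},&d\ge7.\end{cases}
\]
Then $c\lb\le\omega\le C\lb^{1/2}$, and $\omega=o(\lb^{1/2})$ as $\lb\to0$. Our main result is the following.

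\begin{theorem}\label{thm.EV}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] If $\Omega$ is $C^{1,1}$, there are $c,C>0$, depending only on $d,\Lambda,\Omega$, such that whenever $\e^2\mu^k\le c$,
\begin{equation}\label{main}
|\lambda^k_\e-\e^{-2}\lb-\mu^k|\le C\big(\e\lb\,\mu^k+\e^2\omega^2(\mu^k)^2\big).
\end{equation}
\item[(ii)] If $\Omega$ is Lipschitz and $s\ge1$ is an integer, the same holds with the extra term $C\lb\e^{-2}(\e^2\mu^k)^{2s}$ on the right, where $c,C$ also depend on $s$. In particular, for each $\alpha>0$, \eqref{main} holds in Lipschitz domains whenever $\mu^k\le c_\alpha\e^{\alpha-2}$.
\end{itemize}
\end{theorem}

This improves \eqref{SZ} in three ways.
\begin{itemize}
\item[(1)] For standard holes the error is $C_k\e\eta^{d-2}$ if $d\ge3$, and $C_k\e/\log(2/\eta)$ if $d=2$. In the critical case $d=3$, $\eta=\e^2$, the bounds $O(\e)$ of \cite{OSY,KP} and $O(\e^2)$ of \cite{SZ} become $O(\e^3)$.
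\item[(2)] The domain may be Lipschitz, the holes need no regularity, and nothing is assumed about how they meet $\partial\Omega$.
\item[(3)] The dependence on $k$ is explicit. For comparison, Kenig, Lin and Shen \cite{KLS} proved the bound $C\e(\mu^k)^{3/2}$ for periodic elliptic operators in $C^{1,1}$ domains without holes. The right side of \eqref{main} is at most $C\e\lb(\mu^k)^{3/2}$, and is of smaller order when $1\ll\mu^k\ll\e^{-2}$.
\end{itemize}

We turn to eigenfunctions. Following \cite{SZ}, let $S(\mu^k;t)=\mathrm{span}\{\rho^j:|\mu^j-\mu^k|\le t\}$. It was shown there that the distance from $\psi^k_\e$ to $\phi_\e S(\mu^k;t)$ is at most $C_k(\min\{\e^{\frac12}\eta^{\frac{d-2}2},\e\}+t^{-1}\e\eta^{\frac{d-2}{2}})$, and the optimal rate was left open.

\begin{theorem}\label{thm.EF}
Assume \eqref{H}, and let $\Omega$ be $C^{1,1}$. If $\e^2\mu^k\le c$ and $t>0$, then
\[
\inf_{v\in S(\mu^k;t)}\|\psi^k_\e-\phi_\e v\|_{L^2(\Omega_\e)}\le C_k\,\e\,(\omega+t^{-1}\lb).
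\]
\end{theorem}

Neither term in \eqref{main} can be reduced, nor can the rate $\e\omega$.

\begin{theorem}\label{thm.sharp}
Let $T=\Z^d+\overline{B_\eta(0)}$, where $\eta\le\eta_0$ and $\eta_0$ depends only on $\Omega$.
\begin{itemize}
\item[(i)] If $\Omega=(-\frac12,\frac12)^d$, $k\ge1$, $\e\le\e_k$ and $\frac1{2\e}\in\mathbb N+\frac14$, then
$\lambda^k_\e-\e^{-2}\lb-\mu^k\le-\frac1{20}\e\lb\mu^k$.
For $k=1$ this also holds in a certain $C^\infty$ convex domain.
\item[(ii)] If $\Omega=(-\frac12,\frac12)^d$, $\frac1\e\in\mathbb N$ and $\e^2\mu^k\le c$, then
$\lambda^k_\e-\e^{-2}\lb-\mu^k\le-c\,\e^2\omega^2(\mu^k)^2$.
\item[(iii)] If $\Omega$ is any $C^{1,1}$ domain and $\e\le c$, then
$\inf_{v\in\R\rho^1}\|\psi^1_\e-\phi_\e v\|_{L^2(\Omega_\e)}\ge c\,\e\omega$.
\end{itemize}
\end{theorem}

We do not know whether the extra term in Theorem \ref{thm.EV}(ii) can be dropped in the whole range $\e^2\mu^k\le c$. Nor do we determine the optimal $C_k$, or the optimal coefficient of $t^{-1}$, in Theorem \ref{thm.EF}.

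\subsection{Strategy of the proof}
The factor $\lb^{1/2}$ in \eqref{SZ} is the size of $\nabla\phi$ in $L^2$. In $L^1$, however, $\phi-1$, $\nabla\phi$ and the correctors have size $\lb$. We use $L^2$ bounds only where they occur in pairs. Using $L^1$ bounds requires pointwise control of the other factors. We therefore work with the original equation instead of the degenerate one, so that near $\partial\Omega$ only the homogenized eigenfunction, and not its gradient, has to be bounded.

After rescaling to period one, we split a combination of homogenized eigenfunctions into a band-limited part and a remainder. Periodic coefficients average exactly against the first part. The remainder is a boundary layer generated by the Neumann data, which the Rellich identity controls. The resulting errors involve the distance to the spectral value under study, and they are absorbed in the minimax principle. Thus no spectral gap is needed.

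Several ingredients are borrowed. The factorization by $\phi$ and the correctors come from \cite{V}, and the formulation of Theorem \ref{thm.EF} comes from \cite{SZ}. Bloch analysis at the bottom of the spectrum is standard in homogenization \cite{BS}. Rellich estimates on spectral windows appear in \cite{BH,KLS}. The sign in Theorem \ref{thm.sharp}(ii) reflects the known sign of the Burnett coefficient \cite{COV}.

\section{Preliminaries}
Constants depend only on $d,\Lambda,\Omega$ (and $s$) unless indicated otherwise. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, or of $L^2(Y)$ for periodic functions. Functions on subdomains are extended by zero, and repeated indices are summed.

We use Kato's inequality in the following form. If $w\in H^1_0(U)$ and $-\Delta w=F\in L^2$ in an open subset $U$ of $\R^d$ or of the torus, then $-\Delta w^\pm\le\pm F1_{\{\pm w>0\}}$ on the whole space. This follows by testing with $\varphi\min(w^\pm/t,1)$, $\varphi\ge0$, and letting $t\to0$. The same holds for $\cL$.

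\subsection{The cell eigenvalue problem}
Since $\|\nabla\phi\|^2=\lb$ and $0\le1-\int_Y\phi\le\|\phi-\int_Y\phi\|^2$, the Poincar\'e inequality gives
\begin{equation}\label{phi0}
0\le1-\int_Y\phi\le C\lb,\qquad\|\phi-1\|\le C\lb^{1/2}.
\end{equation}

\begin{lemma}\label{lem.H}
Condition \eqref{H} holds {\rm(a)} with $\Lambda=\Lambda(d)$ if $0<\lb\le c(d)$; {\rm(b)} with some $\Lambda$ if $\lb>0$ and $\R^d\setminus T$ is nonempty and connected; {\rm(c)} uniformly in $\eta\in(0,1]$ for standard holes.
\end{lemma}
\begin{proof}
(a) Write $w=a\phi+w'$ with $w'\perp\phi$. By \eqref{phi0}, $|\int_Yw'|\le C\lb^{1/2}\|w'\|$. Since $|\xi+2\pi z|\ge\pi$ for $z\in\Z^d\setminus\{0\}$, Fourier series give $q_\xi(w')\ge\|w'\|^2$ when $\lb$ is small. Hence
\[
q_\xi(w)\ge q_\xi(w')+|\xi|^2|a|^2-4\lb^{1/2}|\xi||a|\|w'\|\ge\tfrac12\big(\|w'\|^2+|\xi|^2|a|^2\big).
\]

(b) Now $\lb$ is simple and $\phi>0$ off $T$. For smooth $w$ supported off $T$, we have $q_\xi(w)=\int_Y\phi^2|\nabla v|^2$, where $v=e^{i\xi\cdot x}w/\phi$. Choose a ball $B$ and a smooth connected open set $U\Subset\R^d\setminus T$ containing $B$ and each $B+e_j$. As $v(x+e_j)=e^{i\xi_j}v(x)$, the Poincar\'e inequality in $U$ gives $|\xi|^2\|w\|^2_{L^2(B)}\le Cq_\xi(w)$. The lowest eigenvalue of the form $q_\xi(w)+\|w\|^2_{L^2(B)}$ is continuous in $\xi$. It is positive, because $q_\xi(w)=0$ forces $v$ to be constant. Thus $|\xi|^2\|w\|^2\le Cq_\xi(w)$. The formula for $q_\xi$ also gives $q_0(w)\le2q_\xi(w)+2|\xi|^2\|w\|^2$, and the gap above $\lb$ completes the proof.

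(c) Small $\eta$ is covered by (a). The configurations with $\eta\ge\eta_0$ lie in a compact family, whose nearby members differ by periodic diffeomorphisms $C^1$-close to the identity. The eigenvalues used in (b), and $\min_{\overline U}\phi$, are continuous under such deformations.
\end{proof}

From now on \eqref{H} is assumed. Let $J_a>0$ be the kernel of $(1-\Delta)^{-a/2}$ on the torus. Near $0$ it behaves like $|x|^{a-d}$, $\log(1/|x|)$ or $1$, according as $a<d$, $a=d$ or $a>d$. Let $G$ be the periodic Green function of $-\Delta$.

\begin{lemma}\label{lem.phi}
We have $\phi\le1+C\lb$, $\|\phi-1\|_{W^{1,1}(Y)}\le C\lb$ and $\|J_2*|\nabla\phi|\|\le C\omega$. Multiplication by $\phi$ is bounded on $H^1(\R^d)$.
\end{lemma}
\begin{proof}
By Kato's inequality, $\sigma=\Delta\phi+\lb\phi$ is a nonnegative measure. It is supported in $T$ and has mass $\lb\int_Y\phi$ on the torus. So $\phi$ is a subsolution, and $\phi\le C$. Testing with a cutoff gives $\sigma(B_t(x))\le C\min(t^{d-2},\lb)$ for $t\le1$. Moreover,
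\begin{equation}\label{green}
\phi=\int_Y\phi+G*(\lb\phi-\sigma),\qquad|\nabla\phi|\le CJ_1*(\sigma+\lb).
\end{equation}
As $G$ is integrable and bounded below, the first two bounds follow from \eqref{green} and \eqref{phi0}. Next,
$\|J_2*|\nabla\phi|\|^2\le C\lb^2+C\iint J_6(x-y)\,d\sigma\,d\sigma$. This is at most $C\lb^2$ if $d\le5$. If $d\ge6$, it is at most
\[
C\lb^2+C\lb\int_0^1t^{5-d}\min(t^{d-2},\lb)\,dt\le C\omega^2 .
\]
Finally, testing the equation for $\phi$ with $\phi h^2$, $h\in C_c^\infty(\R^d)$, gives $\|h\nabla\phi\|\le C\|h\|_{H^1}$.
\end{proof}

\subsection{Correctors and the homogenized operator}
By \eqref{H} with $\xi=0$, there is a unique $\chi_j\in\Hp$ with $\chi_j\perp\phi$ and $(-\Delta-\lb)\chi_j=2\partial_j\phi$ off $T$. Up to multiples of $\phi$, these are the weighted correctors of \cite[Section 2.4]{SZ}. The homogenized matrix is
\begin{equation}\label{Adef}
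\Ab=I-E,\qquad E_{jl}=2\int_Y\chi_l\,\partial_j\phi=q_0(\chi_j,\chi_l).
\end{equation}
We set $\kappa=\omega\lb^{1/2}$, so that $\omega^2\le C\kappa\le C\lb$.

\begin{lemma}\label{lem.chi}
We have $\|\nabla\chi\|\le C\lb^{1/2}$, $\|\chi\|_{L^1(Y)}\le C\lb$, $\|\chi\|\le C\omega$, $|E|\le C\kappa$, and $\Lambda^{-1}I\le\Ab\le I$.
\end{lemma}
\begin{proof}
The energy estimate gives $\|\chi\|_{H^1(Y)}\le C\lb^{1/2}$. Let $F=|\lb\chi_j+2\partial_j\phi|$, so that $\|F\|_{L^1(Y)}\le C\lb$. By Kato's inequality, $F+\Delta\chi_j^\pm$ is a nonnegative measure, and its mass is $\int_YF$. Hence $\Delta\chi_j$ is a measure of total variation at most $C\lb$. Also $|\int_Y\chi_j|=|\int_Y\chi_j(1-\phi)|\le C\lb$. The $L^1$ bound follows.

Kato's inequality further gives $|\chi_j|\le CJ_2*(|\chi_j|+|\nabla\phi|)$. Since $\|J_2*h\|\le t\|h\|+C_t\|h\|_{L^1(Y)}$ for every $t>0$, we obtain $\|\chi\|\le C\omega$, and then $|E|\le C\kappa$. Finally $E\ge0$, and direct expansion yields
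\begin{equation}\label{trial}
q_\xi(\phi+i\xi\cdot\chi)=\Ab\xi\cdot\xi+|\xi|^2\|\xi\cdot\chi\|^2 .
\end{equation}
By \eqref{H}, the left side is at least $|\xi|^2/\Lambda$. Divide by $|\xi|^2$ and let $\xi\to0$.
\end{proof}

\subsection{Two-scale decomposition}
We rescale to period one. Let $D=\e^{-1}\Omega$ with $\e\le c$, and put
\[
X=H^1_0(D\setminus T),\qquad H=-\Delta-\lb,\qquad q(\psi)=\|\nabla\psi\|^2-\lb\|\psi\|^2 .
\]
The eigenvalues of $H$ on $X$ are $\nu^k=\e^2\lambda_\e^k-\lb$. The Dirichlet realization $L$ of $\cL$ in $D$ has eigenvalues $\e^2\mu^k$.

Let $\delta(x)=\mathrm{dist}(x,\partial D)$ for $x\in\R^d$. Fix $\theta\in C_c^\infty(D)$ with $0\le\theta\le1$ and derivatives bounded independently of $\e$, such that $\theta=0$ where $\delta\le1$ and $\theta=1$ in $D\cap\{\delta\ge2\}$. Hardy's inequality $\|U/\delta\|\le C\|\nabla U\|$ holds on $H^1_0(D)$, with a scale-invariant constant.

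We use the weight $\gamma=(1+\delta)^{-M}$, where $M=4s+d+1$, and $s=1$ in the $C^{1,1}$ case. Let $h^*(x)=\sup_{B_{1/4}(x)}|h|$, and set
\[
\|h\|_-=\|\gamma h^*\|,\qquad\|h\|_+=\|\gamma^{-1}h^*\| .
\]
For periodic $F$, Fubini's theorem gives
\begin{equation}\label{loc}
\int|Fh_1h_2|\le C\|F\|_{L^1(Y)}\|h_1\|_-\|h_2\|_+,\qquad\|\gamma^{\mp1}Fh\|\le C\|F\|\,\|h\|_\pm .
\end{equation}
If $h_1,h_2\in L^2$ have Fourier transforms supported in $\overline{B_1}$ and $\cB$ respectively, then the periodization of $h_1h_2$ is constant, by Poisson summation. Therefore
\begin{equation}\label{avg}
\int Fh_1h_2=\int_YF\cdot\int h_1h_2 .
\end{equation}

\begin{lemma}\label{lem.dec}
Each $\psi\in X$ can be written as $\psi=\phi P+\psi^\perp$, where $\operatorname{supp}\widehat P\subset\cB$ and
\[
\|\psi^\perp\|_{H^1}+\|\nabla P\|+\|\psi-\phi\theta P\|+\|\nabla(\theta P)\|+\|\gamma\psi\|_{H^1}+\e\|\psi\|\le Cq(\psi)^{1/2}.
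\]
\end{lemma}
\begin{proof}
Let $w_\xi(x)=\sum_{z\in\Z^d}\psi(x+z)e^{-i\xi\cdot(x+z)}\in\Hp$. Then
\[
\psi=(2\pi)^{-d}\int_\cB e^{i\xi\cdot x}w_\xi\,d\xi,\qquad q(\psi)=(2\pi)^{-d}\int_\cB q_\xi(w_\xi)\,d\xi .
\]
Define $\widehat P(\xi)=\Ag{w_\xi,\phi}1_\cB(\xi)$. By \eqref{H} and Plancherel's theorem, $\|\psi^\perp\|^2+\|\nabla P\|^2\le\Lambda q(\psi)$. Since $q\ge0$ on $H_0^1(\R^d\setminus T)$ and $q(\phi P)=\|\phi\nabla P\|^2$, we also have $q(\psi^\perp)\le Cq(\psi)$. This bounds $\|\psi^\perp\|_{H^1}$.

On a cell $Y+z$ outside $D$ we have $\phi P=-\psi^\perp$. As $\phi$ is bounded and $\|\phi\|=1$, the Poincar\'e inequality gives
\[
\|P\|_{L^2(Y+z)}\le C\big(\|\psi^\perp\|_{L^2(Y+z)}+\|\nabla P\|_{L^2(Y+z)}\big).
\]
By the exterior cone condition, every point of $D^c\cup\{\delta\le2\}$ lies within distance $C$ of such a cell. Another use of the Poincar\'e inequality gives $\|P\|_{L^2(D^c\cup\{\delta\le2\})}\le Cq(\psi)^{1/2}$. This bounds $\psi-\phi\theta P$ and $\nabla(\theta P)$. Hardy's and Poincar\'e's inequalities for $\theta P\in H^1_0(D)$ then bound $\|\gamma P\|_{H^1}$ and $\e\|P\|$. Lemma \ref{lem.phi} transfers these bounds to $\psi$.
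\end{proof}

\section{Boundary layer estimates}\label{sec.BL}
Let $K\ge2$ be a constant, to be fixed in Lemma \ref{lem.K}. Until then, other constants may depend on $K$. Let $0<\mu\le c$, and let $S$ be the span of the eigenfunctions of $L$ with eigenvalues at most $K\mu$. For $u\in S$, write $f=(L-\mu)u$ and
\[
N_0(u)^2=\e\mu\|u\|^2+\mu^{1/2}\|f\|\|u\| .
\]
Put $N=N_0$ if $\Omega$ is $C^{1,1}$, and $N(u)^2=N_0(u)^2+\mu^{2s}\|u\|^2$ if $\Omega$ is Lipschitz. We have
\begin{equation}\label{Nprop}
N(Lu)\le K\mu N(u),\qquad N(f)\le K\mu N(u),\qquad N(u)\le C\mu^{3/4}\|u\|,
\end{equation}
and likewise for $N_0$. The last bound uses that $\e^2\le C\mu$ when $S\ne\{0\}$. Below, $N$ and $N_0$ stand for $N(u)$ and $N_0(u)$.

\subsection{Rellich estimates}
\begin{lemma}\label{lem.Rel}
For $u\in S$, the conormal derivative $g=n\cdot\Ab\nabla u$ satisfies $\|g\|_{L^2(\partial D)}\le CN_0$. If $\Omega$ is $C^{1,1}$, then also $\|(1+\delta)^{-2}u\|\le CN_0$.
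\end{lemma}
\begin{proof}
After a linear change of variables we may take $\cL=-\Delta$. By the Rellich--Ne\v{c}as theorem \cite[Chapter 5]{N}, $\partial_nu\in L^2(\partial D)$, and for smooth vector fields $h$,
\begin{equation}\label{Rel}
\int_{\partial D}(h\cdot n)|\partial_nu|^2=\int_D\Big(2\partial_ih_j\,\partial_iu\,\partial_ju-(\nabla\cdot h)(|\nabla u|^2-\mu u^2)-2fh\cdot\nabla u\Big).
\end{equation}
Choose $h$ with $h\cdot n\ge c$, $|h|\le C$ and $|\nabla h|\le C\e$. Since $\|\nabla u\|^2\le C\mu\|u\|^2$, the first claim follows.

Now let $\Omega$ be $C^{1,1}$. Then $u\in H^2(D)$, so Lipschitz fields are allowed in \eqref{Rel}. Choose $\ell=c_1/\e$ such that, in the collar $\mathcal C=D\cap\{\delta<\ell\}$, we have $|\nabla^2\delta|\le C\e$ and the Jacobian of normal coordinates lies in $[0.9,1.1]$. Take
\[
h=-\big((1+\delta)^{-1}-(1+\ell)^{-1}\big)_+\nabla\delta,\qquad w=\big((1+\delta)^{-2}-(1+\ell)^{-2}\big)_+ .
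\]
Then $\nabla h=w\nabla\delta\otimes\nabla\delta+O(\e)$. With $u'=\nabla\delta\cdot\nabla u$, \eqref{Rel} and the first claim give
\[
2\int w|u'|^2-\int w(|\nabla u|^2-\mu u^2)\le CN_0^2 .
\]
Testing the equation with $wu$, we find that the second integral equals $\int wfu+2\int_{\mathcal C}(1+\delta)^{-3}uu'$. Hardy's inequality gives $|\int wfu|\le CN_0^2$. Hence
\[
2I_1^2-2I_1I_2\le CN_0^2,\qquad I_1^2=\int_{\mathcal C}\frac{|u'|^2}{(1+\delta)^2},\quad I_2^2=\int_{\mathcal C}\frac{u^2}{(1+\delta)^4}.
\]
Along each normal, $\int_0^\ell(1+t)^{-4}u^2\le\frac23\int_0^\ell(1+t)^{-3}|uu'|$. Allowing for the Jacobian, we get $I_2\le\frac34I_1$, and so $I_2\le CN_0$. Outside the collar, $\int(1+\delta)^{-4}u^2\le C\e^4\|u\|^2\le CN_0^2$.
\end{proof}

\subsection{The band-limited part and the remainder}
Fix an even $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $\mathscr K$ be the Fourier multiplier with symbol $\zeta$. For $u\in S$, define
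\[
p=\mathscr Ku,\qquad r=u-p,\qquad b=\theta\nabla p,\qquad e=\nabla p-b .
\]

\begin{proposition}\label{prop.BL}
For $u\in S$ we have $\|\nabla^2p\|\le C(\mu\|u\|+N)$ and
\begin{align*}
\|u\|_-+\|\gamma u\|_{H^1}+\sum_{i\le3}\|\nabla^ip\|_-&\le CN,\\
\|r\|_++\|\gamma^{-1}r\|_{H^1}+\sum_{i\le2}\big(\|\theta\nabla^ir\|_++\|\nabla^ie\|_+\big)&\le CN .
\end{align*}
\end{proposition}
\begin{proof}
Step 1: The remainder. Let $g_j$ be the conormal derivative of $L^ju$. By \eqref{Nprop} and Lemma \ref{lem.Rel}, $\|g_j\|_{L^2(\partial D)}\le C(K\mu)^jN_0$. In the sense of distributions on $\R^d$,
\begin{equation}\label{jump}
\cL(L^ju)=L^{j+1}u+g_j\,dS .
\end{equation}
On the support of $1-\zeta$ we have $\Ab\xi\cdot\xi\ge1/(4\Lambda)>2K\mu$. Iterating \eqref{jump} therefore gives
\begin{equation}\label{series}
r=\sum_{j\ge0}G_j*(g_j\,dS),\qquad\widehat{G_j}=(1-\zeta)(\Ab\xi\cdot\xi)^{-j-1}.
\end{equation}
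The symbols $\widehat{G_j}$ are smooth and of order $-2$, with seminorms at most $C^{j+1}$. Thus
\[
|G_j|+|\nabla G_j|\le\frac{C^{j+1}|x|^{1-d}}{(1+|x|)^{3M}},\qquad|\nabla^iG_j|\le\frac{C^{j+1}}{|x|^{3M}}\quad(|x|\ge\tfrac14,\ i\le3).
\]
Note that $|\partial D\cap B_t(x)|\le Ct^{d-1}$, and that $\delta(x)\le|x-y|$ for $y\in\partial D$. We apply the Cauchy--Schwarz inequality, splitting $|x-y|^{1-d}$ as $|x-y|^{\frac34-\frac d2}|x-y|^{\frac14-\frac d2}$, and sum the geometric series. For small $\mu$ this yields
\begin{equation}\label{r1}
\|\gamma^{-1}r\|_{H^1}+\sum_{i\le3}\|\gamma^{-1}(\nabla^ir)^*\|_{L^2(\{\delta\ge1/2\})}\le CN_0 .
\end{equation}
For $m=1$ and $m=s$, \eqref{jump} gives $\cL^mp=\mathscr KL^mu+\sum_{j<m}\cL^{m-1-j}\mathscr K(g_j\,dS)$. Since $\mathscr K$ has a Schwartz kernel,
\begin{equation}\label{p1}
\|\nabla^{2m}p\|\le C(\mu^m\|u\|+N_0).
\end{equation}

Step 2: $\|\gamma u\|\le CN$. For $C^{1,1}$ domains this is Lemma \ref{lem.Rel}. Let $\Omega$ be Lipschitz. For $x\in\partial D$ and $R\ge C$, the ball $B=B_R(x)$ contains a unit ball outside $D$. There is a polynomial of degree less than $2s$ within $CR^{2s}\|\nabla^{2s}p\|_{L^2(B)}$ of $p$ in $L^2(B)$. Its norm on $B$ is at most $CR^{2s+d}$ times its norm on that unit ball. As $p=-r$ outside $D$,
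\[
\|p\|_{L^2(B)}\le CR^{4s+d}\big(\|r\|_{L^2(B)}+\|\nabla^{2s}p\|_{L^2(B)}\big).
\]
Cover $\{\delta<R/2\}$ by such balls with bounded overlap. By \eqref{r1} and \eqref{p1}, $\|p\|_{L^2(\{\delta<R/2\})}\le CR^{4s+d}N$. Summing over dyadic $R$ gives $\|\gamma p\|\le CN$, and the claim follows from \eqref{r1}.

Step 3: Pointwise bounds. Since $\cL|u|\le|Lu|$ in $\R^d$, local boundedness of subsolutions gives $\|u\|_-\le C\|\gamma u\|+C\|Lu\|_-$. Let $\Theta=\sup_{u\in S\setminus\{0\}}\|u\|_-/N(u)$, which is finite. Step 2 and \eqref{Nprop} give $\Theta\le C+CK\mu\Theta$, so $\Theta\le C$. The rapid decay of the kernel of $\mathscr K$ gives $\|\nabla^ip\|_-\le C\|\gamma u\|$. For the remaining bounds, we use $r=u-p$ and $\gamma\approx1$ where $\delta\le3$. Elsewhere we use \eqref{r1}, noting that $e=0$ inside $D$ and $e=-\nabla r$ outside $D$.
\end{proof}

\section{First-order approximation}\label{sec.W}
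Define the linear map $W:S\to X$ by
\[
Wu=\phi u+\chi\cdot b .
\]
Here $\phi u\in X$, because $\phi$ and $u$ are bounded. By \eqref{avg}, with $C$ independent of $K$,
\begin{equation}\label{corr}
\|Wu-\phi u\|\le C\omega\|\nabla u\| .
\end{equation}
Off $T$ and inside $D$, the cell equations give
\begin{equation}\label{Hid}
\begin{aligned}
H(\phi u)&=\phi Lu-\phi E:\nabla^2u-2\nabla\phi\cdot\nabla u,\\
H(\chi\cdot b)&=2\nabla\phi\cdot b-2\nabla\chi_j\cdot\nabla b_j-\chi_j\Delta b_j .
\end{aligned}
\end{equation}

\subsection{The quadratic form}
Let $V=|\nabla\phi|^2-\lb\phi^2$. Then $V=\frac12\Delta(\phi^2)$ in $\R^d$, $\int_YV=0$ and $\|V\|_{L^1(Y)}\le2\lb$.

\begin{lemma}\label{lem.form}
For $u\in S$ we have $\|Wu\|^2=(1+O(\mu))\|u\|^2$, $|\int Vu^2|\le C\lb N^2$, and
\begin{equation}\label{form}
q(Wu)-\mu\|Wu\|^2=\Ag{f,u}+\int Vu^2+O\big((\kappa+\lb\mu)N^2+\omega^2\mu^2\|u\|^2\big).
\end{equation}
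\end{lemma}
\begin{proof}
We repeatedly use one rule. In an integral $\int Fh_1h_2$ with $F$ periodic, replace $u$ by $p$ and $b$ by $\nabla p$, and then apply \eqref{avg}. By \eqref{loc} and Proposition \ref{prop.BL}, the replacement costs $O(\|F\|_{L^1(Y)}N^2)$. The rule applies equally to $f\in S$, for which $N(f)\le C\mu N$. Derivatives of $u$ are replaced in this way only when they are multiplied by $b$, which carries the factor $\theta$.

The functions $V$, $\phi^2-1$ and $\phi\chi$ have mean zero and $L^1$ norm $O(\lb)$. Hence
\begin{gather*}
\Big|\int Vu^2\Big|+\Big|\int(\phi^2-1)u^2\Big|\le C\lb N^2,\\
\Big|\int(\phi^2-1)uf\Big|+\Big|\int\phi f\,\chi\cdot b\Big|\le C\lb\mu N^2 .
\end{gather*}
Likewise $|\int\phi u\,\chi\cdot b|\le C\lb N^2$. With \eqref{corr} and \eqref{Nprop}, this proves the first two claims.

Testing the equation for $\phi$ with $\phi u^2$, and the equation for $u$ with $\phi^2u$, we get
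\[
q(\phi u)=\int\nabla u\cdot\nabla(\phi^2u)+\int Vu^2=\int\phi^2uLu+\int Vu^2+\int E\nabla u\cdot\nabla(\phi^2u).
\]
Together with \eqref{Hid}, this gives
\[
q(Wu)-\mu\|Wu\|^2=\int\phi^2uf+2\int\phi f\,\chi\cdot b+\int Vu^2-\mu\|\chi\cdot b\|^2+I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\int E\nabla u\cdot\nabla(\phi^2u),\qquad I_2=-2\int(\chi\cdot b)\big(\phi E:\nabla^2u+2\nabla\phi\cdot\nabla u\big),\\
I_3=\int(\chi\cdot b)\big(2\nabla\phi\cdot b-2\nabla\chi_j\cdot\nabla b_j-\chi_j\Delta b_j\big).
\end{gather*}
By \eqref{corr}, $\mu\|\chi\cdot b\|^2\le C\omega^2\mu^2\|u\|^2$. Let $I_0=\int E\nabla p\cdot\nabla p$, which equals $\int E\nabla p\cdot\nabla(\phi^2p)$ by \eqref{avg}. Lemma \ref{lem.phi} gives
\[
|I_1-I_0|\le C|E|\,\|\gamma^{-1}r\|_{H^1}\big(\|\gamma u\|_{H^1}+\|\gamma\nabla p\|\big)\le C\kappa N^2 .
\]
Every periodic coefficient in $I_2$ and $I_3$ has $L^1$ norm $O(\kappa)$, by Lemma \ref{lem.chi}. We apply the rule, using \eqref{Adef}, $\int_Y\phi\chi=0$ and $\int\partial_lp\,\partial_j\partial_mp=0$. The result is
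\[
I_2=-2I_0+O(\kappa N^2),\qquad I_3=I_0+O\big(\kappa N^2+\omega^2\|\nabla^2p\|^2\big).
\]
The terms $I_0$ cancel, and the bound on $\nabla^2p$ in Proposition \ref{prop.BL} gives \eqref{form}.
\end{proof}

\subsection{The residual}
Let $F_{jl}=2\partial_l\chi_j+E_{jl}\phi$. By \eqref{Adef}, $F_{jl}\perp\phi$. For a matrix field $Q$, set
$\mathcal E(Q)=F_{jl}Q_{jl}+\chi_j\partial_lQ_{jl}$.

\begin{lemma}\label{lem.res}
Let $\psi\in X$. If $\operatorname{supp}\widehat Q\subset\overline{B_1}$, then
\begin{equation}\label{EQ}
|\Ag{\mathcal E(Q),\psi}|\le C\omega\min\big\{\|Q\|\,q(\psi)^{1/2},\ (\|Q\|_++\|\nabla Q\|_+)\|\gamma\psi\|_{H^1}\big\}.
\end{equation}
For $u\in S$,
\begin{equation}\label{res1}
q(Wu,\psi)-\Ag{\phi Lu,\psi}=-\Ag{\mathcal E(\nabla^2p),\psi}-2\int\psi\nabla\phi\cdot(\nabla r+e)+O\big(\omega N\|\gamma\psi\|_{H^1}\big),
\end{equation}
and
\begin{equation}\label{res2}
|q(Wu,\psi)-\Ag{\phi Lu,\psi}|\le C\big(\lb^{1/2}N+\omega\mu\|u\|\big)q(\psi)^{1/2}.
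\end{equation}
\end{lemma}
\begin{proof}
By density we may take $\psi\in C_c^\infty(D\setminus T)$. Decompose $\psi$ as in Lemma \ref{lem.dec}. By \eqref{avg}, $\Ag{\mathcal E(Q),\phi P}=0$. In $\Ag{\mathcal E(Q),\psi^\perp}$, integrate by parts to remove the derivative from $\chi_j$. Then \eqref{avg} and $\|\nabla Q\|\le C\|Q\|$ give the first bound in \eqref{EQ}. The same integration by parts against $\psi$, with \eqref{loc}, gives the second.

Adding the identities \eqref{Hid}, we obtain
\[
HWu-\phi Lu=-\mathcal E(\nabla^2p)-2\nabla\phi\cdot(\nabla r+e)-\phi E:\nabla^2r+2\nabla\chi_j\cdot\nabla e_j+\chi_j\Delta e_j .
\]
Tested with $\psi$, the last three terms equal
\[
\int E\nabla r\cdot\nabla(\phi\psi)-\int\chi_j\big(2\nabla\psi\cdot\nabla e_j+\psi\Delta e_j\big).
\]
This is $O(\omega N\|\gamma\psi\|_{H^1})$ by Proposition \ref{prop.BL}, which proves \eqref{res1}. Next, the equation for $\phi$ gives
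\[
\int\psi\nabla\phi\cdot(\nabla r+e)=\lb\int\phi\psi r-\int r\nabla\phi\cdot\nabla\psi+\int\psi\nabla\phi\cdot e .
\]
By \eqref{loc}, this is $O(\lb^{1/2}N\|\gamma\psi\|_{H^1})$. Now \eqref{res2} follows from \eqref{EQ}, Proposition \ref{prop.BL} and Lemma \ref{lem.dec}.
\end{proof}

\subsection{Coercivity on the complement}
Let $\Pi$ be the $L^2$-orthogonal projection onto $W(S)$. By Lemma \ref{lem.form}, each $\psi\in X$ has a unique decomposition
\[
\psi=Wu+\psi',\qquad u\in S,\quad\psi'=(1-\Pi)\psi\in X,
\]
and $\|u\|\le2\|\psi\|$.

\begin{lemma}\label{lem.K}
There is $K=K(d,\Lambda,\Omega)$ such that, for all $\psi\in X$ and $v\in S$,
\begin{equation}\label{coer}
4\mu\|\psi'\|^2\le\min\{q(\psi),q(\psi')\},
\end{equation}
and
\begin{equation}\label{cross}
|q(Wv,\psi')|\le C\big(\lb^{1/2}N(v)+\omega\mu\|v\|\big)q(\psi')^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $U=\theta P$ be as in Lemma \ref{lem.dec}, and let $U_S$ be its spectral projection onto $S$. Then $\|U-U_S\|\le(K\mu)^{-1/2}\|\nabla U\|$ and $\|\nabla U_S\|\le C\|\nabla U\|$. By \eqref{corr} and $K\mu\le1$,
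\[
\|\psi'\|\le\|\psi-WU_S\|\le C_1(K\mu)^{-1/2}q(\psi)^{1/2},
\]
with $C_1$ independent of $K$. Take $K=\max(2,4C_1^2)$. Applying this bound to both $\psi$ and $\psi'$ gives \eqref{coer}. Since $\psi'\perp WLv$, \eqref{corr} and \eqref{coer} yield
\[
|\Ag{\phi Lv,\psi'}|\le C\omega\mu^{3/2}\|v\|\|\psi'\|\le C\omega\mu\|v\|\,q(\psi')^{1/2}.
\]
Together with \eqref{res2}, this proves \eqref{cross}.
\end{proof}

\section{Optimal convergence rates}
\subsection{Convergence of eigenvalues}
\begin{proof}[Proof of Theorem \ref{thm.EV}]
Take $\mu=\e^2\mu^k\le c$. Since $\mu^k\ge\mu^1\ge c'$, this makes $\e$ small. Let $\mathcal R=\e\lb\mu+\omega^2\mu^2$, with $\lb\mu^{2s}$ added in the Lipschitz case. We must show that $|\nu^k-\mu|\le C\mathcal R$.

Let $S_k$ be the span of the first $k$ eigenfunctions of $L$. Suppose that $u\in S_k$, or that $u\in S$ and $u\perp S_{k-1}$. In either case $L-\mu$ has one sign on the spectral components of $u$, so $\|f\|^2\le K\mu|\Ag{f,u}|$. For any constant $C_2$, Young's inequality then gives
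\begin{equation}\label{absorb}
C_2\big(\lb N^2+\omega^2\mu^2\|u\|^2\big)\le|\Ag{f,u}|+C\mathcal R\|u\|^2,
\end{equation}
where we used $\lb^2\le C\omega^2$.

\emph{Upper bound.} For $u\in S_k$ we have $\Ag{f,u}\le0$. Lemma \ref{lem.form} and \eqref{absorb} give
\[
q(Wu)-\mu\|Wu\|^2\le C\mathcal R\|Wu\|^2 .
\]
As $\dim W(S_k)=k$, the minimax principle gives $\nu^k\le\mu+C\mathcal R$.

\emph{Lower bound.} The functions $\psi=Wu+\psi'$ with $u\perp S_{k-1}$ form a subspace of codimension $k-1$ in $X$. On it $\Ag{f,u}\ge0$. By Lemmas \ref{lem.form} and \ref{lem.K},
\begin{align*}
q(\psi)-\mu\|\psi\|^2&\ge q(Wu)-\mu\|Wu\|^2-2|q(Wu,\psi')|+\tfrac34q(\psi')\\
&\ge\Ag{f,u}-C\big(\lb N^2+\omega^2\mu^2\|u\|^2\big).
\end{align*}
By \eqref{absorb}, this is at least $-C\mathcal R\|\psi\|^2$. Hence $\nu^k\ge\mu-C\mathcal R$.

For the last assertion in (ii), choose $s$ with $\alpha(2s-1)\ge1$.
\end{proof}

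\begin{remark}
For fixed $k$, the restriction $\e^2\mu^k\le c$ loses nothing relative to \eqref{SZ}. Suppose that it fails, so that $\e\ge c_k$, and that $\lb\le c_k$. Domain monotonicity and $\Ab\le I$ give $\lambda^k_\e\ge\mu^k$. Testing with $\phi_\e\rho^j$, $j\le k$, and using Lemmas \ref{lem.phi} and \ref{lem.chi}, gives $\lambda^k_\e-\e^{-2}\lb\le\mu^k+C_k\lb$. So the error is again at most $C_k\e\lb$. If $\e$ and $\lb$ are both bounded below, the rates $\e\lb$ and $\e\lb^{1/2}$ are comparable.
\end{remark}

\subsection{Convergence of eigenfunctions}
We first prove a boundary layer estimate for the perforated problem.

\begin{lemma}\label{lem.layer}
If $Z\in L^2(D\setminus T)$ and $h=H^{-1}Z\in X$, then $\|\gamma h\|_{H^1}\le C\e^{-1/2}\|Z\|$.
\end{lemma}
\begin{proof}
For $0<\mu\le c$, let $X_\mu$ be the span of the eigenfunctions of $H$ with eigenvalues at most $\mu$. Let $\Theta$ be the supremum of $q(\psi')^{1/2}$ over unit vectors $\psi\in X_\mu$. For such $\psi=Wu+\psi'$,
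\[
q(\psi')=\Ag{(H\psi)',\psi'}-q(Wu,\psi').
\]
Since $H\psi\in X_\mu$ and $\|H\psi\|\le\mu$, Lemma \ref{lem.K} and \eqref{Nprop} give $\Theta\le\Theta/4+C\mu^{3/4}$. Also $\|\gamma Wu\|_{H^1}\le CN$, by Proposition \ref{prop.BL}. With Lemma \ref{lem.dec}, we conclude that
\[
\|\gamma\psi\|_{H^1}\le C\mu^{3/4}\|\psi\|\qquad\text{for }\psi\in X_\mu .
\]
The spectral component of $h$ in $(\mu/2,\mu]$ thus contributes at most $C\mu^{-1/4}\|Z\|$. By Lemma \ref{lem.dec}, the component above $c$ contributes at most $C\|Z\|$, and $H\ge c'\e^2$. Summing over dyadic $\mu\ge c'\e^2$ completes the proof.
\end{proof}

From now on $\Omega$ is $C^{1,1}$ and $\mu=\e^2\mu^k$. Then $N(u)\le C_k\e^{3/2}\|u\|$ on $S$.

\begin{lemma}\label{lem.resolv}
For $u\in S$ we have $\|Wu-H^{-1}(\phi Lu)\|\le C_k\e\omega\|u\|$.
\end{lemma}
\begin{proof}
Let $\|u\|=\|Z\|=1$ and $h=H^{-1}Z$. By duality, it suffices to bound \eqref{res1} with $\psi=h$ by $C_k\e\omega$. We know that $q(h)^{1/2}\le C\e^{-1}$ and $\|\gamma h\|_{H^1}\le C\e^{-1/2}$. So the error term in \eqref{res1} is $O_k(\e\omega)$.

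The $W^{2,p}$ estimates in $\Omega$ give, after rescaling,
\[
\|\nabla^2u\|_{L^2(D)}\le C_k\e^2,\qquad\|\nabla u\|_\infty\le C_k\e^{1+d/2}.
\]
Write $\nabla^2p=Q_1+Q_2$, where $Q_1=\mathscr K(1_D\nabla^2u)$ and $Q_2=-\mathscr K(n\otimes\nabla u\,dS)$. Then $\|Q_1\|\le C_k\e^2$. By Lemma \ref{lem.Rel}, $\|Q_2\|_++\|\nabla Q_2\|_+\le C_k\e^{3/2}$. The two bounds in \eqref{EQ} give $|\Ag{\mathcal E(\nabla^2p),h}|\le C_k\e\omega$.

Next, $|\nabla r|+|e|\le C_k\e^{1+d/2}\gamma^2$ in $D$. For $\delta\le2$ this follows from the bound on $\nabla u$. For $\delta\ge2$ it follows from \eqref{series}, since $\|g_j\|_\infty\le C_k(K\mu)^j\e^{1+d/2}$. By Kato's inequality, $|h|\le C\mathcal J*(|h|+|Z|)$, where $\mathcal J$ is the kernel of $(1-\Delta)^{-1}$ on $\R^d$. The periodization of $(1+|x|)^{2M}\mathcal J(x)$ is at most $CJ_2$. Therefore, by Lemma \ref{lem.phi},
\[
\int\gamma^2|\nabla\phi||h|\le C\int\gamma^2\big(J_2*|\nabla\phi|\big)(|h|+|Z|)\le C\omega\|\gamma\|\,\e^{-1/2}.
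\]
As $\|\gamma\|\le C\e^{(1-d)/2}$, the remaining term of \eqref{res1} is also $O_k(\e\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.EF}]
Let $\psi=Wu+\psi'$ be the rescaled $k$th eigenfunction, with $\|\psi\|=1$. By Theorem \ref{thm.EV}, $\nu^k\le2\mu$ and $|\nu^k-\mu|\le C_k\e^3\lb$.

Lemma \ref{lem.resolv}, \eqref{corr} and $\|H^{-1}\|+\|L^{-1}\|\le C\e^{-2}$ give
\[
\|H^{-1}Wu-WL^{-1}u\|\le C_k\omega/\e .
\]
By \eqref{coer}, $\|(1-\Pi)H^{-1/2}\|^2\le1/(4\mu)$, and so $\|(1-\Pi)H^{-1}(1-\Pi)\|\le1/(4\mu)$. Since $\psi'=\nu^k(1-\Pi)H^{-1}(Wu+\psi')$, we get $\|\psi'\|\le C_k\e\omega+\frac12\|\psi'\|$. With \eqref{corr}, this gives
\begin{equation}\label{near}
\|\psi-\phi u\|\le C_k\e\omega .
\end{equation}

Testing the eigenvalue equation with $\psi'$ gives $q(\psi')-\nu^k\|\psi'\|^2=-q(Wu,\psi')$. Lemma \ref{lem.K} then yields $q(\psi')\le C_k\e^3\lb$. Testing with $Wv$, $v\in S$, and using \eqref{cross}, we find
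\[
|q(Wu,Wv)-\nu^k\Ag{Wu,Wv}|=|q(Wv,\psi')|\le C_k\e^3\lb\|v\| .
\]
By Lemma \ref{lem.form} and polarization,
\[
q(Wu,Wv)-\mu\Ag{Wu,Wv}=\Ag{(L-\mu)u,v}+O_k(\e^3\lb)\|v\| .
\]
Hence $\|(L-\mu)u\|\le C_k\e^3\lb$. The spectral part of $u$ outside $[\mu-\e^2t,\mu+\e^2t]$ therefore has norm at most $C_k\e\lb/t$. Combine this with \eqref{near} and rescale.
\end{proof}

\section{Sharpness of the estimates}
In this section $T=\Z^d+\overline{B_\eta(0)}$ with $\eta$ small. By symmetry, $\phi$ is even in each variable and $\Ab=\bar aI$, with $0\le1-\bar a\le C\kappa$. We write $o(1)$ for quantities that tend to zero with $\eta$, uniformly in $k$ and $\e$. In particular, $\kappa=o(1)\lb$.

\subsection{The boundary term}
\begin{proof}[Proof of Theorem \ref{thm.sharp}(i)]
Here $D=(-\ell,\ell)^d$ with $\ell=\frac1{2\e}$. Let $\mu=\e^2\mu^k$, and let $u\in S_k$ with $\|u\|=1$. Then $|\nabla^i(u^2)|\le C_k\e^{d+i}$ in $D$ for $i\le4$.

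Let $\Xi$ be periodic with mean zero and $\Delta\Xi=\phi^2-1$. By Lemma \ref{lem.phi} and the Sobolev inequality, $\|\Xi\|_{W^{2,d/(d-1)}(Y)}\le C\lb$. So the integral of $|\Xi|+|\nabla\Xi|$ over the part of $\partial D$ in any cell is $O(\lb)$. Since $V=\frac12\Delta^2\Xi$, and $\Delta(u^2)=2|\partial_nu|^2$ on $\partial D$, Green's formula gives
\begin{equation}\label{bdry}
\int Vu^2=\frac12\int_D\Delta\Xi\,\Delta(u^2)=\int_{\partial D}\partial_n\Xi\,|\partial_nu|^2+O_k(\lb\e^4).
\end{equation}
On each face we may replace $\partial_n\Xi$ by its mean over a period, at the cost $O_k(\lb\e^4)$. By symmetry this mean is $\Xi_0'(\frac14)$ on every face, where $\Xi_0(x_1)$ is the average of $\Xi$ in the other variables.

By \eqref{green}, $|\nabla\phi|=O(\lb)$ at any fixed distance from $\Z^d$. Thus $V/\lb$ converges weakly on the torus to the Dirac mass at $0$ minus $1$, as $\eta\to0$. It follows that $\Xi_0'/\lb\to-\frac13B_3$ on $[0,1]$, where $B_3(x)=x^3-\frac32x^2+\frac12x$. In particular,
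\[
\Xi_0'(\tfrac14)=-\big(\tfrac1{64}+o(1)\big)\lb .
\]

Write $u=u_0+u_1$, where $Lu_0=\mu u_0$ and $u_1$ belongs to the lower eigenspaces. Then $\Ag{f,u}\le-c\e^2\|u_1\|^2$ and $N^2\le\e\mu+C_k(\e^3\|u_1\|+\e^4)$. The Rellich identity with $h=x$ gives $\int_{\partial D}|\partial_nu_0|^2=4\e\mu\|u_0\|^2/\bar a$. Inserting these facts and \eqref{bdry} into \eqref{form}, we obtain
\[
q(Wu)-\mu\|Wu\|^2\le-\big(\tfrac1{16}+o(1)\big)\e\lb\mu-c\e^2\|u_1\|^2+C_k\lb\big(\e^3\|u_1\|+\e^4\big).
\]
The terms containing $u_1$ sum to at most $C_k\lb\e^4$. The minimax principle now proves the claim for the cube.

For $k=1$, replace the cube by a smooth convex domain that agrees with it outside a $\tau$-neighborhood of the edges. On such domains $|\nabla\rho^1|\le C$ uniformly in $\tau$, by the standard barrier argument for convex domains. For small $\e$, the curved part of $\partial D$ meets $O(\tau\e^{1-d})$ cells. Its contributions to \eqref{bdry} and to the Rellich identity therefore change the constant $\frac1{16}$ by $O(\tau)$. Fix $\tau$ small, and then take $\eta$ and $\e$ small.
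\end{proof}

\subsection{The interior terms}
\begin{lemma}\label{lem.Z}
For each unit vector $a$ there is a smooth periodic function $Z$, supported off $T$, with $\|Z\|_{H^3(Y)}\le1$ and $\int_YZ\,\partial_a^2\phi\le-c\omega$. If $a=e_1$, then $Z$ is even in $x_2,\dots,x_d$.
\end{lemma}
\begin{proof}
For dyadic $t\in[C\eta,c]$, let $Z_t\ge0$ be a rescaled radial bump of height one, supported in $B_{c_1t}(ta)$. These bumps have disjoint supports, and $\|Z_t\|^2_{H^3}\le Ct^{d-6}$. Since $G$ differs from the fundamental solution by a smooth function near $0$, we have $\partial_a^2G(x-y)\ge ct^{-d}$ for $x\in\operatorname{supp}Z_t$ and $|y|\le\eta$. Hence $\int Z_t\,\partial_a^2G*\sigma\ge c\lb$.

Let $Z$ be the periodic extension of $\sum_tt^{6-d}Z_t$, normalized in $H^3(Y)$. Then
\[
\int_YZ\,\partial_a^2G*\sigma\ge c\lb\Big(\sum_tt^{6-d}\Big)^{1/2}\ge c\omega .
\]
By \eqref{green}, $\partial_a^2\phi=\lb\,\partial_a^2G*(\phi-1)-\partial_a^2G*\sigma$. The first term has $L^2$ norm $O(\lb^{3/2})=o(1)\omega$, and the lemma follows.
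\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(ii)]
Let $\beta(\xi)$ be the lowest eigenvalue of $q_\xi$. Take $\xi=ta$ with $|a|=1$ and $0<t\le1$. Set $\chi_a=a\cdot\chi$, $\Phi=\phi+it\chi_a$ and $F=2\partial_a\chi_a+(1-\bar a)\phi$. Off $T$ we have
\[
(H-2it\partial_a+t^2-\bar at^2)\Phi=t^2F+i(1-\bar a)t^3\chi_a,\qquad HF=4\partial_a^2\phi .
\]
Let $\Psi=\Phi+\tau t^2HZ$, with $Z$ from Lemma \ref{lem.Z}. By \eqref{trial},
\[
q_\xi(\Psi)-\bar at^2\|\Psi\|^2\le t^4\Big((1-\bar a)\|\chi_a\|^2+8\tau\int_YZ\,\partial_a^2\phi+C\tau^2\Big).
\]
The first term in the parentheses is $o(1)\omega^2$. Choosing $\tau$ to be a small multiple of $\omega$, we get
\begin{equation}\label{band}
\beta(\xi)\le\bar a|\xi|^2-c\omega^2|\xi|^4\qquad\text{for }|\xi|\le1 .
\end{equation}

The eigenvalues of $L$ in the cube $D$ are $\bar a|\xi|^2$ with $\xi\in\pi\e\mathbb N^d$. The first $k$ of them have $|\xi|\le1$. Since $1/\e\in\mathbb N$, the reflections in the faces of $D$ preserve $T$. For each such $\xi$, antisymmetrize the lowest Bloch wave under the reflections in the $d$ faces through one vertex. The result is $2/\e$-periodic and odd across every face, so it vanishes on $\partial D$. Bloch waves with distinct quasimomenta are orthogonal on the torus of side $2/\e$. We therefore obtain $k$ nonzero orthogonal eigenfunctions of $H$ in $X$, with eigenvalues $\beta(\xi)$. The right side of \eqref{band} increases with $|\xi|$, so $\nu^k\le\mu-c\omega^2\mu^2$, where $\mu=\e^2\mu^k$.
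\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(iii)]
Let $\psi$ be the rescaled first eigenfunction, with $\|\psi\|=1$. Let $Lv=\mu v$ with $\mu=\e^2\mu^1$, and put $w=\psi-\phi v$. Since $\|\phi v\|\approx\|v\|$, we may assume that $\|v\|\approx1$. In $D\setminus T$,
\[
(H-\nu^1)w=2\nabla\phi\cdot\nabla v+(\nu^1-\mu/\bar a)\phi v,\qquad|\nu^1-\mu/\bar a|\le C\lb\e^2 .
\]
Fix $\varphi\in C_c^\infty(\Omega)$ with $\varphi\,\partial_1\rho^1\not\equiv0$, and take $Z$ from Lemma \ref{lem.Z} with $a=e_1$. We test the equation with
$\Theta=\varphi(\e x)^2\,\partial_1v\,\partial_1Z$, which satisfies $\|\Theta\|_{H^2}\le C\e$. After moving the derivatives onto $\Theta$, the left side is $O(\e\|w\|)$.

By parity, the periodic function $\partial_1Z\,\nabla\phi$ has mean $-e_1\int_YZ\,\partial_1^2\phi$. Its $L^1$ norm is $O(\omega)$, by Lemma \ref{lem.phi} and the inequality $|\partial_1Z|\le J_2*|(1-\Delta)\partial_1Z|$. Averaging cell by cell, we find that the right side is at least
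\[
c\omega\int\varphi(\e x)^2|\partial_1v|^2-C\omega\e^3\ge c\omega\e^2 .
\]
Hence $\|w\|\ge c\e\omega$.
\end{proof}

\end{document}
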